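\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Supercritical parabolic obstacle problems]{A short proof of optimal regularity for supercritical parabolic obstacle problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the obstacle problem for $\p_t+L$, with $L$ a nonlocal elliptic operator of order $2s<1$. Ros-Oton and Torres-Latorre showed that its solutions are $C^{1,1}$ in space and time, and that the free boundary is $C^{1,\alpha}$.

We give a short and self-contained proof of these results. It rests on the maximum principle for integrable kernels and on one interpolation inequality. The $C^{1,1}$ estimate that we obtain holds up to the initial time, for $C^{1,1}$ obstacles, and for nonsymmetric kernels.
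\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the regularity of solutions to
\begin{equation}\label{eq:problem}
\left\{
\begin{array}{rclll}
\min\{\p_tu+Lu,\,u-\varphi\} & = & 0 & \text{in} & \R^n\times(0,T)\\
u(\cdot,0) & = & \varphi & \text{in} & \R^n,
\end{array}\right.
\end{equation}
where
\begin{equation}\label{eq:L}
Lu(x)=\int_{\R^n}\big(u(x)-u(x+y)\big)K(y)\dd y
\end{equation}
and, for some constants $0<\lambda\le\Lambda$,
\begin{equation}\label{eq:K}
\lambda|y|^{-n-2s}\le K(y)\le\Lambda|y|^{-n-2s}.
\end{equation}
We work in the \emph{supercritical} range $s\in(0,\frac12)$, where the integral \eqref{eq:L} converges absolutely for bounded Lipschitz functions. As usual, $\{u=\varphi\}$ is called the contact set and $\p\{u>\varphi\}$ the free boundary.

Problem \eqref{eq:problem} describes the optimal stopping of a jump process before a given deadline, as in the pricing of American options; see \cite{CF13}.

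\subsection{The elliptic case}
For the stationary problem with $L=(-\Delta)^s$, the optimal regularity of solutions is $C^{1,s}$. Silvestre \cite{Sil07} proved an almost optimal estimate, and Caffarelli, Salsa and Silvestre \cite{CSS08} obtained the sharp one, together with the regularity of the free boundary near regular points. More general kernels were treated in \cite{CRS17,FRS23}.

\subsection{The parabolic case}
Caffarelli and Figalli \cite{CF13} proved that, for the fractional Laplacian, solutions of \eqref{eq:problem} are $C^{1,s}$ in space. The free boundary was studied in \cite{BFR18} for $s>\frac12$ and in \cite{FRS23} for $s\ge\frac12$. See \cite{ACM26} for obstacles that depend on time.

For $s<\frac12$, Ros-Oton and Torres-Latorre \cite{RT24} discovered that solutions are $C^{1,1}$ for positive times, and that the whole free boundary is a $C^{1,\alpha}$ graph. To our knowledge, theirs is the only proof available. It first establishes semiconvexity, by penalization, and then $C^1$ regularity, by a rescaling argument combined with heat kernel bounds and interior estimates. A positivity lemma and a barrier at infinity then give a cone of monotonicity. A further barrier and an $L^1$--$L^\infty$ estimate lead to the bound on second derivatives.

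\subsection{Main results}
We give an elementary proof of the following theorem.

\begin{thm}\label{thm:main}
Assume that $s\in(0,\frac12)$, that $L$ is given by \eqref{eq:L}--\eqref{eq:K}, and that $\varphi\in C^{1,1}_c(\R^n)$. Then \eqref{eq:problem} has a unique bounded viscosity solution $u$, and
\[
\|u\|_{C^{1,1}(\R^n\times[0,T])}\le Ce^{CT},
\]
where $C$ depends only on $n$, $s$, $\lambda$, $\Lambda$ and $\varphi$.
\end{thm}

This contains \cite[Theorem 1.1]{RT24}. There $K$ is even, $\varphi\in C^{2,1}_c$, and $u$ is shown to be Lipschitz in $\R^n\times[0,T]$ and $C^{1,1}$ in $\R^n\times[t_0,T]$ for each $t_0>0$.

The proof goes as follows. We remove from $K$ the jumps shorter than $\e$. The obstacle problem then becomes an ordinary differential equation in a Banach space, and a bound $N$ for $|u_{tt}|$ is available for free, although it may depend on $\e$. Next, a single comparison shows that $v=u-\varphi$ satisfies
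\begin{equation}\label{eq:idea}
v(x+h,t)\le v(x,t+A|h|),
\end{equation}
with $A$ independent of $\e$. Hence $v\lesssim N|h|^2$ at distance $|h|$ from the contact set, and the maximum principle for second differences gives $|D_x^2u|\lesssim N$. On the other hand, $u_{tt}$ is controlled by two applications of $L$ to $u$, so that by interpolation
\[
N\lesssim 1+\|D^2_xu\|_{L^\infty}^{4s^2}\lesssim N^{4s^2}.
\]
Since $4s^2<1$, this bounds $N$ independently of $\e$.

Several of these ideas have a history. The identity $u_t=(-Lu)^+$, the monotonicity \eqref{eq:idea}, and the plan of using it to control second derivatives come from \cite[Propositions 3.2, 4.1 and 4.6]{RT24}. The use of the nonlocality to absorb a small right hand side appears in \cite[Lemma 6.2]{CRS17} and \cite[Lemma 4.2]{RT24}. The passage from quadratic growth to $C^{1,1}$ bounds is a classical principle in obstacle problems \cite{Caf98}. What we add is the barrier that proves \eqref{eq:idea} before any regularity or lower bound for $u_t$ is known, and the closed inequality for $N$. Together they replace all the steps listed in the previous subsection. No result of \cite{RT24}, and no linear regularity theory, is used.

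The same estimates give at once the description of the free boundary in \cite[Theorems 1.2 and 1.3]{RT24}. Throughout the paper, $\alpha:=1-2s$.

\begin{thm}\label{thm:fb}
In the setting of Theorem \ref{thm:main}, the following hold.
\begin{itemize}
\item There are an open set $\Omega\subset\R^n$ and a function $\Gamma:\Omega\to(0,T)$ with
\[
\p\{u>\varphi\}\cap\{0<t<T\}=\{t=\Gamma(x)\}.
\]
The $C^{1,\alpha}$ norm of $\Gamma$ is finite on every bounded subset of $\Omega$. If $\varphi\ge0$, then $\Omega$ itself is bounded.
\item At each point $(x_0,t_0)$ of this graph there is $c_0>0$ such that
\[
(u-\varphi)(x_0+x,t_0+t)=c_0(t-a\cdot x)_+^2+O(|t|^{2+\alpha}+|x|^{2+\alpha}),
\]
where $a=\nabla\Gamma(x_0)$.
\end{itemize}
\end{thm}

As in \cite{RT24}, such a point is called \emph{regular} if $a\ne0$ and \emph{singular} if $a=0$.

\begin{thm}\label{thm:sing}
In the setting of Theorem \ref{thm:main}, the regular points form a relatively open subset of the free boundary. Near each of them, the free boundary is a $C^{1,\alpha}$ graph in one of the directions $x_1,\dots,x_n$. The set $\Sigma_t$ of singular points at time $t$ satisfies $\mathcal H^{n-1}(\Sigma_t)=0$ for almost every $t\in(0,T)$.
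\end{thm}

\begin{obs}
The function $g=-Lu$ solves $g_t+L(g^+)=0$, which is the nonlocal one-phase Stefan problem \cite{DEV21,CKKN23}. For integrable kernels, Br\"andle, Chasseigne and Quir\'os \cite{BCQ12} related that equation to an obstacle problem through its ``retention property''. We use their argument in Lemma \ref{lem:trunc}. For the one-dimensional self-similar solution of the fractional Stefan problem with $s<\frac12$, Llorca and V\'azquez \cite{LV25} also close an estimate for a regularized problem by interpolation.
\end{obs}

\subsection{Plan of the paper}
Section \ref{sect:prelim} contains the two basic tools and introduces the truncated problem. Theorem \ref{thm:main} is proved in Section \ref{sect:C11}, and Theorems \ref{thm:fb} and \ref{thm:sing} in Section \ref{sect:FB}. For completeness, Appendix \ref{sect:app} recalls the notion of viscosity solution and the standard uniqueness argument.

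\section{Preliminaries and truncation}\label{sect:prelim}

From now on, the assumptions of Theorem \ref{thm:main} are in force. We write $\|\psi\|$ for the supremum norm and $[\psi]$ for the Lipschitz constant of a function on $\R^n$. For functions of $(x,t)$, these quantities and $\nabla$ are taken at a fixed time. For $\e\ge0$, we denote by $L_\e$ the operator \eqref{eq:L} with kernel
\[
K_\e:=K\chi_{\{|y|>\e\}},
\]
so that $L_0=L$. If $\e>0$, then $\kappa_\e:=\int K_\e$ is finite and $L_\e$ is a bounded operator on the space $C_b(\R^n)$ of bounded continuous functions.

Unless we say otherwise, the positive constants $c$ and $C$ depend only on $n$, $s$, $\lambda$, $\Lambda$ and $\varphi$. They never depend on $\e$.

\subsection{Basic tools}
The first tool expresses the fact that $L$ has order less than one.

\begin{lem}\label{lem:interp}
If $\e\ge0$ and $\psi$ is bounded and Lipschitz, then
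\begin{equation}\label{eq:interp}
\|L_\e\psi\|\le C\|\psi\|^{1-2s}[\psi]^{2s}.
\end{equation}
Moreover, $|L_\e\psi(x+h)-L_\e\psi(x)|\le C[\psi]|h|^\alpha$ for all $x,h\in\R^n$.
\end{lem}

\begin{proof}
We may assume that $\psi$ is not constant. Splitting the integral at $|y|=R$ gives $\|L_\e\psi\|\le C([\psi]R^{1-2s}+\|\psi\|R^{-2s})$, and we take $R=\|\psi\|/[\psi]$. The second claim is \eqref{eq:interp} applied to $\psi(\cdot+h)-\psi$.
\end{proof}

The second tool is the maximum principle.

\begin{lem}\label{lem:max}
Let $\e>0$, $m\in\R$ and $z\in C^1([0,T];C_b(\R^n))$. Suppose that $z(\cdot,0)\le m$, and that $(\p_t+L_\e)z\le0$ wherever $z>m$. Then $z\le m$.
\end{lem}

\begin{proof}
Subtracting a constant, we may assume $m=0$. Wherever $z>0$,
\[
z_t(x,t)\le\int_{\R^n}z(x+y,t)K_\e(y)\dd y\le\kappa_\e\|z^+(\cdot,t)\|.
\]
Integrating from the last time at which $z(x,\cdot)\le0$, we obtain
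\[
\|z^+(\cdot,t)\|\le\kappa_\e\int_0^t\|z^+(\cdot,\tau)\|\dd\tau.
\]
By Gronwall's inequality, $z^+\equiv0$.
\end{proof}

\subsection{The truncated problem}
For $\e>0$, the map $\psi\mapsto(-L_\e\psi)^+$ is globally Lipschitz on $C_b(\R^n)$. By Picard's theorem, there is a unique $u^\e\in C^1([0,\infty);C_b(\R^n))$ with
\begin{equation}\label{eq:ode}
u^\e_t=(-L_\e u^\e)^+,\qquad u^\e(\cdot,0)=\varphi.
\end{equation}
We set
\[
v^\e:=u^\e-\varphi,\qquad g^\e:=-L_\e u^\e,\qquad f^\e:=-L_\e\varphi,
\]
and we drop the superscript within proofs in which $\e$ is fixed.

\begin{lem}\label{lem:trunc}
The function $u^\e$ satisfies $\min\{(\p_t+L_\e)u^\e,\,u^\e-\varphi\}=0$ at every point. Equivalently, $v^\e\ge0$ and
\begin{equation}\label{eq:v}
(\p_t+L_\e)v^\e\ge f^\e,\qquad\text{with equality where }v^\e>0.
\end{equation}
In addition,
\begin{equation}\label{eq:lip}
\varphi\le u^\e\le\max\varphi,\qquad [u^\e]\le[\varphi],\qquad 0\le u^\e_t\le C.
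\end{equation}
\end{lem}

\begin{proof}
Since $u_t=g^+$, we have $u\ge\varphi$ and $(\p_t+L_\e)u=g^+-g\ge0$. Also,
\[
g_t=-L_\e(g^+)\ge-\kappa_\e g^+,
\]
so once $g(x,\cdot)$ is positive it stays positive. If $u(x,t)>\varphi(x)$, then $g(x,\cdot)$ has been positive at some earlier time. Hence $g(x,t)>0$, and $(\p_t+L_\e)u=0$ at $(x,t)$.

Lemma \ref{lem:max} with $z=u$ and $m=\max\varphi$ now gives $u\le\max\varphi$. Next, take $z(x,t)=u(x+h,t)-u(x,t)$ and $m=[\varphi]|h|$. Where $z>m$ we have $u(x+h,t)>\varphi(x)+m\ge\varphi(x+h)$, and therefore $(\p_t+L_\e)z\le0$. Thus $z\le m$, that is, $[u]\le[\varphi]$. Finally, $u_t\le\|L_\e u\|\le C$ by \eqref{eq:interp}.
\end{proof}

\section{Optimal \texorpdfstring{$C^{1,1}$}{C1,1} regularity}\label{sect:C11}

If $\varphi\equiv0$, the solution is $u\equiv0$ and there is no free boundary, so we assume $\varphi\not\equiv0$. Having compact support, $\varphi$ attains its minimum over $\R^n$. After a translation, it does so at the origin.

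Our first goal is the monotonicity \eqref{eq:idea}, with a small gain near the origin.

\begin{prop}\label{prop:cone}
There are $r,k,\e_0>0$, depending only on $n$, $s$, $\lambda$, $\Lambda$ and $\varphi$, with the following property. Let $\eta(x):=(r-|x|)_+$. For each $T>0$ there is $A\in[1,Ce^{kT}]$, and for each $\e\in(0,\e_0]$ there is $\delta_\e>0$, such that
\begin{equation}\label{eq:cone}
v^\e(x+h,t)\le v^\e(x,t+\tau)-\tau e^{-kt}\eta(x)
\end{equation}
whenever $x\in\R^n$, $t\in[0,T]$ and $A|h|\le\tau\le\delta_\e$.
\end{prop}

The constants $r$, $k$ and $\e_0$ are those of the next lemma. It says that the bump $\eta$ produces, through the nonlocality, a positive term that dominates $|\nabla f^\e|$ in the whole space.

\begin{lem}\label{lem:bump}
Let $\rho(x):=(1+|x|)^{-n-2s}$. There are $r,k,\e_0>0$ such that, for $\eta=(r-|x|)_+$ and all $\e\in[0,\e_0]$,
\[
|\nabla f^\e|\le C\rho\quad\text{in }\R^n,\qquad f^\e\ge2r\quad\text{in }B_r,\qquad k\eta-L_\e\eta\ge c\rho\quad\text{in }\R^n.
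\]
\end{lem}

\begin{proof}
By \eqref{eq:interp}, $\nabla f=-L_\e\nabla\varphi$ is bounded. Far from the support of $\varphi$, it is at most $\int|\nabla\varphi(x+y)|K(y)\dd y\le C\rho(x)$. This is the first inequality.

The function $\varphi-\varphi(0)$ is nonnegative and not identically zero. Hence, for $\e_0$ small,
\[
f(0)=\int_{|y|>\e}\big(\varphi(y)-\varphi(0)\big)K(y)\dd y\ge c.
\]
So $f\ge c-Cr\ge2r$ in $B_r$, if $r\in(0,1)$ is small. We fix such an $r$, and decrease $\e_0$ so that $\e_0\le r/2$.

If $|x|\ge r$, then $\eta(x)=0$ and
\[
-L_\e\eta(x)\ge\frac{\lambda r}{2}\int_{B_{r/2}}|y-x|^{-n-2s}\dd y\ge c\rho(x).
\]
If $|x|<r$, then $\eta(x)$ is the distance from $x$ to $\p B_r$, where we have just shown that $-L_\e\eta\ge c$. By Lemma \ref{lem:interp} and Young's inequality,
\[
-L_\e\eta(x)\ge c-C\eta(x)^\alpha\ge\frac c2-k\eta(x)
\]
for $k$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cone}]
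Let $V(x,t)$ be the right hand side of \eqref{eq:cone}. We show that $V$ is a nonnegative supersolution of the problem solved by $v(x+h,t)$.

As $t\to0$, $v_t(\cdot,t)\to f^+$ uniformly. Since $f\ge2r$ in $B_r$, there is $\delta_\e\in(0,1)$ such that $v_t\ge\eta$ in $\R^n\times[0,\delta_\e]$. Because $v$ is nondecreasing in time,
\[
V(x,t)\ge v(x,\tau)-\tau\eta(x)\ge0.
\]
Next, $|h|\le1$, so Lemma \ref{lem:bump} gives $|f(x+h)-f(x)|\le C|h|\rho(x)$. By \eqref{eq:v} and the same lemma,
\[
(\p_t+L_\e)V\ge f+\tau e^{-kt}(k\eta-L_\e\eta)\ge f+cA|h|e^{-kT}\rho\ge f(\cdot+h),
\]
if we choose $A=Ce^{kT}$ with $C$ large.

Let $z(x,t)=v(x+h,t)-V(x,t)$. Then $z(\cdot,0)\le0$. Where $z>0$ we have $v(x+h,t)>0$, so \eqref{eq:v} yields $(\p_t+L_\e)z\le0$. By Lemma \ref{lem:max}, $z\le0$.
\end{proof}

We now bound the second derivatives, uniformly in $\e$.

\begin{prop}\label{prop:C11}
For all $\e\in(0,\e_0]$ and $T>0$,
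\[
\|D^2_{x,t}u^\e\|_{L^\infty(\R^n\times(0,T))}\le Ce^{CT}.
\]
\end{prop}

\begin{proof}
The function $g_t=-L_\e u_t$ is continuous in time with values in $C_b(\R^n)$. Therefore
\[
N:=1+\sup_{0\le t\le T}\|L_\e u_t(\cdot,t)\|
\]
is finite, and $|g_t|\le N$ up to some time $T'>T$. Since $v_t=u_t=g^+$,
\begin{equation}\label{eq:tt}
|v_t(x,t)-v_t(x,t')|\le N|t-t'|\qquad\text{for }t,t'\in[0,T'].
\end{equation}

\emph{Step 1: $N$ controls the spatial second derivatives.} Let $h\in\R^n$ satisfy $2A|h|\le\min\{\delta_\e,T'-T\}$. Suppose that $v(x_0,t)=0$ with $0<t\le T$. Then $v_t(x_0,t)=0$, because $v\ge0$. By \eqref{eq:cone} and \eqref{eq:tt},
\begin{equation}\label{eq:quad}
0\le v(x,t)\le v(x_0,t+2A|h|)\le2A^2N|h|^2\qquad\text{for }|x-x_0|\le2|h|.
\end{equation}
Set
\[
z(x,t):=u(x+h,t)+u(x-h,t)-2u(x,t),\qquad M:=[\nabla\varphi]+4A^2N.
\]
We have $|z|\le M|h|^2$ at $t=0$. By \eqref{eq:quad}, the same bound holds if one of the three points $(x\pm h,t)$, $(x,t)$ lies in the contact set. If none of them does, then $(\p_t+L_\e)z=0$ at $(x,t)$. Lemma \ref{lem:max}, applied to $z$ and to $-z$, shows that $|z|\le M|h|^2$ in $\R^n\times[0,T]$.

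Letting $h\to0$, we get $|\p_{ee}u(\cdot,t)|\le M$ in the sense of distributions, for every unit vector $e\in\R^n$. Thus $u(\cdot,t)\in C^{1,1}(\R^n)$ and
\begin{equation}\label{eq:xx}
[\nabla u]\le M\le CA^2N\qquad\text{for }t\in[0,T].
\end{equation}

\emph{Step 2: closing the estimate.} By \eqref{eq:lip}, $\|\nabla u\|$ and $\|u_t\|$ are at most $C$. Applying \eqref{eq:interp} to $\nabla u$, we find
\begin{equation}\label{eq:xt}
[u_t]\le[g]=\|L_\e\nabla u\|\le CM^{2s}\qquad\text{for }t\in[0,T].
\end{equation}
Applying it to $u_t$, we find $\|L_\e u_t\|\le C[u_t]^{2s}\le CM^{4s^2}$. Consequently,
\[
N\le1+CM^{4s^2}\le C(A^2N)^{4s^2}.
\]
As $N$ is finite, $4s^2<1$ and $A\le Ce^{kT}$, it follows that $N$ and $M$ are at most $Ce^{CT}$. Now \eqref{eq:tt}, \eqref{eq:xx} and \eqref{eq:xt} bound $u_{tt}$, $D_x^2u$ and $\nabla u_t$, respectively.
\end{proof}

It only remains to let $\e\to0$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
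By \eqref{eq:lip}, Proposition \ref{prop:C11} and the Arzel\`a--Ascoli theorem, a sequence $u^{\e_j}$ with $\e_j\to0$ converges in $C^1_{\rm loc}(\R^n\times[0,\infty))$ to a function $u$ satisfying the stated estimate for every $T$.

The integrands of $L_{\e_j}u^{\e_j}$ are dominated by $C\min\{|y|,1\}K(y)$, so $L_{\e_j}u^{\e_j}\to Lu$ pointwise. By Lemma \ref{lem:trunc}, $u$ solves \eqref{eq:problem} at every point. In particular it is a viscosity solution, and by Lemma \ref{lem:unique} it is the only bounded one.
\end{proof}

\section{Regularity of the free boundaries}\label{sect:FB}

In this section the constants may also depend on $T$. Let $u$ be the solution just constructed, and set $v=u-\varphi$ and $g=-Lu$. Taking $h=0$ and $\tau\to0$ in \eqref{eq:cone} gives $u^\e_t\ge e^{-kt}\eta$. Passing to the limit here and in \eqref{eq:ode}, we obtain
\begin{equation}\label{eq:limit}
u_t=g^+\ge e^{-kt}\eta.
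\end{equation}
As in \cite[Section 5]{RT24}, the low order of $L$ yields further regularity. We apply this to $g$, which unlike $u_t$ is differentiable across the free boundary.

\begin{lem}\label{lem:g}
We have $g\in C^{1,\alpha}(\R^n\times[0,T])$, and $g_t\ge c\rho$ wherever $g\le0$.
\end{lem}

\begin{proof}
The function $w=\nabla_{x,t}u$ is bounded and Lipschitz in $(x,t)$. Differentiating under the integral, $\nabla_{x,t}g=-Lw$. This is bounded by \eqref{eq:interp}, and it is $C^\alpha$ by \eqref{eq:interp} applied to $w(\cdot+h,t')-w(\cdot,t)$.

If $g(x,t)\le0$, then $u_t(x,t)=\eta(x)=0$ by \eqref{eq:limit}. Hence, using \eqref{eq:limit} again and Lemma \ref{lem:bump},
\[
g_t(x,t)=\int_{\R^n}u_t(x+y,t)K(y)\dd y\ge-e^{-kt}L\eta(x)\ge c\rho(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fb}]
By Lemma \ref{lem:g}, each function $g(x,\cdot)$ has at most one zero, and it is negative before that zero and positive after it. Since $v=\int_0^tg^+$, for $0<t<T$ we have
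\[
\{v>0\}=\{g>0\}\qquad\text{and}\qquad\p\{v>0\}=\{g=0\}.
\]
The latter set is the graph of a function $\Gamma$ over the open set
\[
\Omega=\{x:\ g(x,0)<0<g(x,T)\}.
\]
By the implicit function theorem, $\Gamma$ is $C^1$ and $\nabla\Gamma(x)=-(\nabla g/g_t)(x,\Gamma(x))$. If $x,x'\in\Omega$ and $\Gamma(x')\le\Gamma(x)$, Lemma \ref{lem:g} also gives
\[
c\rho(x)\big(\Gamma(x)-\Gamma(x')\big)\le-g(x,\Gamma(x'))\le C|x-x'|.
\]
So $\Gamma$ is Lipschitz on bounded subsets of $\Omega$, and the formula for $\nabla\Gamma$ shows that it has finite $C^{1,\alpha}$ norm there. If $\varphi\ge0$, then $g(\cdot,0)=-L\varphi>0$ outside the support of $\varphi$, so $\Omega$ is bounded.

Now let $t_0=\Gamma(x_0)$, $a=\nabla\Gamma(x_0)$ and $c_0=\frac12g_t(x_0,t_0)>0$. Taking positive parts in the Taylor expansion of $g$, we get
\[
v_t(x_0+x,t_0+t)=2c_0(t-a\cdot x)_+ + O(|t|^{1+\alpha}+|x|^{1+\alpha}).
\]
For small $x$, both $v(x_0+x,t_0+t)$ and $(t-a\cdot x)_+$ vanish at $t=-(|a|+1)|x|$. Integrating from that time gives the expansion of $v$.
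\end{proof}

\begin{obs}
Theorem \ref{thm:main} is optimal for every $\varphi\not\equiv0$. Indeed, $v(0,t)>0$ for $t>0$ by \eqref{eq:limit}, whereas by \eqref{eq:lip} $v$ vanishes for all times at a maximum point of $\varphi$. So there are free boundary points at every positive time, and at each of them $u_{tt}$ jumps from $0$ to $2c_0$.
\end{obs}

\subsection{Regular and singular points}
The singular points correspond to the critical points of $\Gamma$, so the last theorem follows from calculus.

\begin{proof}[Proof of Theorem \ref{thm:sing}]
The set $\{\nabla\Gamma\ne0\}$ is open. Near a point where $\p_i\Gamma\ne0$, the implicit function theorem solves $t=\Gamma(x)$ for $x_i$ as a $C^{1,\alpha}$ function of the other variables.

Since $\Gamma$ is locally Lipschitz, the coarea formula \cite[Section 3.4]{EG92} states that $\int_\R\mathcal H^{n-1}(E\cap\{\Gamma=t\})\dd t=\int_E|\nabla\Gamma|$ for every measurable $E\subset\Omega$. With $E=\{\nabla\Gamma=0\}$, this reads $\int_0^T\mathcal H^{n-1}(\Sigma_t)\dd t=0$.
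\end{proof}

A finer bound, on the Hausdorff dimension of $\Sigma_t$, is given in \cite[Proposition 5.8]{RT24}.

\appendix
\section{Uniqueness of viscosity solutions}\label{sect:app}

A bounded function $\tilde u\in C(\R^n\times[0,T))$ is a viscosity solution of \eqref{eq:problem} if $\tilde u\ge\varphi$, $\tilde u(\cdot,0)=\varphi$, and $\tilde u$ is a viscosity supersolution of $\p_t+L$ in $\R^n\times(0,T)$ and a viscosity subsolution in $\{\tilde u>\varphi\}$. We only use the following consequence. If a smooth function $\psi$, bounded and Lipschitz in $x$, touches $\tilde u$ globally from below at a point of $\R^n\times(0,T)$, then $(\p_t+L)\psi\ge0$ at that point. If it touches $\tilde u$ globally from above at a point where $\tilde u>\varphi$, then $(\p_t+L)\psi\le0$ there.

\begin{lem}\label{lem:unique}
If $u\in C^{1,1}(\R^n\times[0,T])$ solves \eqref{eq:problem} pointwise, then every bounded viscosity solution $\tilde u$ coincides with $u$.
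\end{lem}

\begin{proof}
Suppose that $\tilde u\ne u$ at some point $P$. Let $\mu=\sup|\tilde u-u|$, and let $\zeta\ge0$ be smooth, with $\zeta=0$ in $B_1$ and $\zeta=\mu$ outside $B_2$. Define
\[
b(x,t)=\frac{\delta}{T-t}+\zeta(x/R).
\]
By \eqref{eq:interp}, $(\p_t+L)b\ge\delta T^{-2}-C_\zeta R^{-2s}$. Choosing first $\delta>0$ small and then $R$ large, we have
\[
b(P)<|\tilde u(P)-u(P)|\qquad\text{and}\qquad\inf\,(\p_t+L)b>0.
\]
Note that $|\tilde u-u|<b$ for $t=0$, for $|x|\ge2R$, and for $t$ close to $T$.

If $\tilde u(P)>u(P)$, then $\tilde u-(u+b)$ attains a positive maximum in $\R^n\times(0,T)$. At the maximum point, $\tilde u>u\ge\varphi$ and $(\p_t+L)(u+b)>0$. This contradicts the subsolution property.

If $\tilde u(P)<u(P)$, then $(u-b)-\tilde u$ attains a positive maximum in $\R^n\times(0,T)$. At the maximum point, $u>\tilde u\ge\varphi$, and so $(\p_t+L)(u-b)<0$. This contradicts the supersolution property.

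To make the test functions smooth, replace $u$ in $u\pm b$ by a mollification. This changes $u$ and $(\p_t+L)u$ by uniformly small amounts. Since $b$ and $(\p_t+L)b$ have positive lower bounds, both contradictions persist.
\end{proof}

\begin{thebibliography}{CKKN23}

\bibitem[ACM26]{ACM26} I. Athanasopoulos, L. Caffarelli, E. Milakis, \emph{Optimality in nonlocal time-dependent obstacle problems}, arXiv:2601.10417 (2026).

\bibitem[BFR18]{BFR18} B. Barrios, A. Figalli, X. Ros-Oton, \emph{Free boundary regularity in the parabolic fractional obstacle problem}, Comm. Pure Appl. Math. \textbf{71} (2018), 2129--2159.

\bibitem[BCQ12]{BCQ12} C. Br\"andle, E. Chasseigne, F. Quir\'os, \emph{Phase transitions with midrange interactions: a nonlocal Stefan model}, SIAM J. Math. Anal. \textbf{44} (2012), 3071--3100. Preprint version: \emph{A nonlocal one-phase Stefan problem that develops mushy regions}, arXiv:1109.5510.

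\bibitem[Caf98]{Caf98} L. Caffarelli, \emph{The obstacle problem revisited}, J. Fourier Anal. Appl. \textbf{4} (1998), 383--402.

\bibitem[CF13]{CF13} L. Caffarelli, A. Figalli, \emph{Regularity of solutions to the parabolic fractional obstacle problem}, J. Reine Angew. Math. \textbf{680} (2013), 191--233.

\bibitem[CRS17]{CRS17} L. Caffarelli, X. Ros-Oton, J. Serra, \emph{Obstacle problems for integro-differential operators: regularity of solutions and free boundaries}, Invent. Math. \textbf{208} (2017), 1155--1211.

\bibitem[CSS08]{CSS08} L. Caffarelli, S. Salsa, L. Silvestre, \emph{Regularity estimates for the solution and the free boundary of the obstacle problem for the fractional Laplacian}, Invent. Math. \textbf{171} (2008), 425--461.

\bibitem[CKKN23]{CKKN23} R. Chu, I. Kim, Y.-H. Kim, K. Nam, \emph{The nonlocal Stefan problem via a martingale transport}, arXiv:2310.04640 (2023).

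\bibitem[DEV21]{DEV21} F. del Teso, J. Endal, J. L. V\'azquez, \emph{The one-phase fractional Stefan problem}, Math. Models Methods Appl. Sci. \textbf{31} (2021), 83--131.

\bibitem[EG92]{EG92} L. C. Evans, R. F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem[FRS23]{FRS23} A. Figalli, X. Ros-Oton, J. Serra, \emph{Regularity theory for nonlocal obstacle problems with critical and subcritical scaling}, arXiv:2306.16008 (2023).

\bibitem[LV25]{LV25} M. Llorca, J. L. V\'azquez, \emph{The fractional Stefan problem: global regularity of the bounded selfsimilar solution}, arXiv:2512.17725 (2025).

\bibitem[RT24]{RT24} X. Ros-Oton, C. Torres-Latorre, \emph{Optimal regularity for supercritical parabolic obstacle problems}, Comm. Pure Appl. Math. \textbf{77} (2024), 1724--1765. Statement numbers refer to arXiv:2108.12339.

\bibitem[Sil07]{Sil07} L. Silvestre, \emph{Regularity of the obstacle problem for a fractional power of the Laplace operator}, Comm. Pure Appl. Math. \textbf{60} (2007), 67--112.

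\end{thebibliography}

\end{document}
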